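\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\urk}{\operatorname{urk}}
\newcommand{\ncrk}{\operatorname{ncrk}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\codim}{\operatorname{codim}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[theo]{Remark}

\title{Local linear dependence, compression spaces\\ and the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
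Let $\calS$ be a linear space of matrices with greatest rank $r>0$, over a field with more than $r$ elements. Its noncommutative rank is the least number of rows and columns that cover all its non-zero entries, after a change of bases. By a lemma of Flanders, this number is at most $2r$.

We prove that it is at most $\frac{2p+1}{p+1}\,r$ whenever $r\leq\binom{2p}{p}$, and that equality characterizes the middle map of the Koszul complex on $2p+1$ variables. Hence the greatest possible noncommutative rank is $2r-(2+o(1))\,r/\log_2 r$. More generally, each map of a Koszul complex is the unique space of least rank among the semistable spaces of its format. This extends to all exterior powers the extremal property of the pairing $E\times E\to E\wedge E$ found by Atkinson.

We also prove that $\calS$ always has a subspace of codimension at most $r$ with noncommutative rank at most $r$, and that this codimension is optimal. By duality, both results bound how far a locally linearly dependent operator space can be from a trivial one.
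\end{abstract}

\tableofcontents

\section{Introduction}

All vector spaces are finite-dimensional over a field $\K$.

\subsection{Local linear dependence and compression spaces}

An \textbf{operator space} is a linear subspace $\calS$ of $\calL(U,V)$. Its \textbf{format} is the pair $(\dim U,\dim V)$, and its \textbf{upper-rank} $\urk\calS$ is the greatest rank of its elements. For a subspace $X$ of $U$, we write $\calS X$ for the span of the vectors $f(x)$ with $f\in\calS$ and $x\in X$.

One calls $\calS$ \textbf{$c$-locally linearly dependent} ($c$-LLD) if, for each $x\in U$, the operators of $\calS$ that vanish at $x$ form a space of dimension at least $c$. This happens for a trivial reason when $\calS$ has a subspace $\calT$ with $\dim\calT U\leq\dim\calT-c$. The structure theory of LLD spaces \cite{BS,CS,LLD1,LLD2} is concerned with the other cases.

As explained by de Seguins Pazzis \cite{LLD1,LLD2}, this theory is dual to that of spaces of matrices of bounded rank. Indeed, $\calS$ is $c$-LLD exactly when the space
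$$\widehat{\calS}:=\{f\mapsto f(x)\mid x\in U\}\subset\calL(\calS,V)$$
has upper-rank at most $\dim\calS-c$.

On the dual side, the trivial reason takes the following form. A \textbf{block} of $\calS\subset\calL(U,V)$ is a pair $(X,Y)$ of subspaces of $U$ and $V$ such that $\calS X\subset Y$. Every operator of $\calS$ then has rank at most $\codim X+\dim Y$. We set
$$\ncrk\calS:=\min\{\codim X+\dim Y\mid (X,Y)\text{ a block of }\calS\}.$$
This is the \textbf{noncommutative rank} of $\calS$. The name comes from a theorem of Fortin and Reutenauer \cite{FR}, which we shall not need: it is the rank of a generic matrix of $\calS$ over the free skew field. The spaces with $\ncrk\calS=\urk\calS$ are the \textbf{compression spaces} of Eisenbud and Harris \cite{EH}.

\subsection{Earlier work}

Set $r:=\urk\calS$ and assume that $\#\K>r$. Flanders's lemma \cite{Flanders} gives
$$r\leq\ncrk\calS\leq 2r.$$
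The spaces that are not compression spaces are understood in two situations. The first is small rank: see \cite{AL,Atkinson,EH,LLD2} for $r\leq 3$, and Huang and Landsberg \cite{HL} for $r=4$. The second is that of semi-primitive spaces with almost the greatest possible number of rows. These are governed by the pairing $E\times E\to E\wedge E$, as shown by Atkinson \cite{Atkinson}, by Chebotar and \v Semrl \cite{CS} and, in a wider range, in \cite{LLD2}.

Since no classification is available in general, it is natural to ask how far an arbitrary space of upper-rank $r$ can be from a compression space. Fortin and Reutenauer asked whether the factor $2$ above can be lowered. Derksen and Makam \cite{DM} showed that it cannot, by means of the following spaces.

\begin{Def}
Let $E$ be a vector space of dimension $N\geq 2$, and let $0\leq p\leq N-1$. The \textbf{Koszul space} $\calK_{N,p}\subset\calL(\Lambda^pE,\Lambda^{p+1}E)$ consists of the operators $w\mapsto e\wedge w$, for $e\in E$.
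\end{Def}

The space $\calK_{2p+1,p}$ has upper-rank $\binom{2p}{p}$ and noncommutative rank $\binom{2p+1}{p}$. The ratio of these numbers is $\frac{2p+1}{p+1}$, which tends to $2$, but only logarithmically in the size of the matrices. To our knowledge, no general upper bound improving on $2r$ by an unbounded amount was known. In particular, it was not known whether a ratio close to $2$ requires exponentially large matrices.

\subsection{Main results}

Our main theorem states that these examples are exactly extremal, and that they are the only extremal ones.

\begin{theo}\label{main}
Let $p\geq 1$, and let $\calS$ be an operator space with upper-rank $r$. Assume that $0<r\leq\binom{2p}{p}$ and $\#\K>r$. Then
$$\ncrk\calS\leq\frac{2p+1}{p+1}\,r.$$
Equality holds if and only if the reduced space of $\calS$ is equivalent to $\calK_{2p+1,p}$.
\end{theo}

\begin{cor}\label{asymptotic}
Assume that $\K$ is infinite, and denote by $\nu(r)$ the greatest noncommutative rank of an operator space with upper-rank at most $r$. Then $\nu\bigl(\binom{2p}{p}\bigr)=\binom{2p+1}{p}$ for all $p\geq1$, and
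$$\nu(r)=2r-(2+o(1))\,\frac{r}{\log_2 r}\qquad(r\to\infty).$$
\end{cor}

We do not determine the exact value of $\nu(r)$ for the other values of $r$.

The proof requires a statement for rectangular formats. Following King \cite{King}, we call a space $\calS$ of format $(a,b)$ \textbf{semistable} when $a\dim Y\geq b\dim X$ for each of its blocks $(X,Y)$. For $a=b$, this means that $\ncrk\calS=a$.

\begin{theo}[Classification theorem for semistable spaces of least rank]\label{classification}
Let $N\geq 2$, $0\leq p\leq N-1$ and $0<\theta\leq 1$. Let $\calS$ be a semistable operator space of format $\bigl(\theta\binom{N}{p},\theta\binom{N}{p+1}\bigr)$, with $\#\K>\urk\calS$. Then
$$\urk\calS\geq\theta\binom{N-1}{p}.$$
Equality holds if and only if $\theta=1$ and $\calS$ is equivalent to $\calK_{N,p}$.
\end{theo}

For $p=1$, the equality case is the counterpart for semistable spaces of Atkinson's characterization of the pairing $E\times E\to E\wedge E$. A lower bound valid for all formats is given in Theorem \ref{convex}.

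Our last theorem measures the distance to compression spaces in another way. The gap between the two ranks disappears once $r$ linear conditions are imposed on $\calS$, however large its dimension.

\begin{theo}\label{codimension}
Let $\calS$ be an operator space with upper-rank $r$, where $\#\K>r$. Every operator of $\calS$ belongs to a subspace $\calT\subset\calS$ such that
$$\codim_\calS\calT\leq r\quad\text{and}\quad\ncrk\calT\leq r.$$
The bound on the codimension is optimal for every even $r\geq 6$.
\end{theo}

Applying Theorems \ref{main} and \ref{codimension} to $\widehat{\calS}$, one obtains the following.

\begin{cor}
Let $\calS\subset\calL(U,V)$ be a $c$-LLD space. Set $r:=\dim\calS-c$ and assume that $\#\K>r$.
\begin{enumerate}
\item[(a)] If $p\geq 1$ and $r\leq\binom{2p}{p}$, then some subspace $\calT$ of $\calS$ satisfies $\codim_\calS\calT+\dim\calT U\leq\frac{2p+1}{p+1}\,r$.
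\item[(b)] There are subspaces $U'\subset U$ and $\calT\subset\calS$ such that $\codim U'\leq r$ and $\dim\calT U'\leq\dim\calT-c$.
\end{enumerate}
\end{cor}

\begin{Rem}
Some assumption on $\#\K$ is needed in Theorem \ref{main}. Over $\mathbb{F}_2$, consider the diagonal $7\times7$ matrices that list the values of a linear form at the non-zero vectors of $\mathbb{F}_2^3$. They form a space with upper-rank $4$ and noncommutative rank $7>\frac53\cdot4$.
\end{Rem}

\subsection{Additional definitions and notation}

Two operator spaces are \textbf{equivalent} when they are represented by the same space of matrices in suitable bases. A space $\calS\subset\calL(U,V)$ is \textbf{reduced} when $\calS U=V$ and its operators have no common non-zero kernel vector. In general, the reduced space of $\calS$ is obtained by dividing $U$ by the common kernel and replacing $V$ with $\calS U$. This changes neither $\urk\calS$ nor $\ncrk\calS$.

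The \textbf{format} of a block $(X,Y)$ is $(\dim X,\dim Y)$. The block is \textbf{proper} when it differs from $(0,0)$ and $(U,V)$. It induces an \textbf{upper space} $\calS'\subset\calL(X,Y)$ and a \textbf{lower space} $\calS''\subset\calL(U/X,V/Y)$.

The blocks of the transposed space are the pairs $(Y^\perp,X^\perp)$. Hence transposition preserves the noncommutative rank and semistability.

We shall use the fact that a homogeneous polynomial of degree at most $\#\K$ that vanishes at every point of $\K^s$ is zero.

\subsection{Structure of the article}

Section \ref{prelim} recalls the classical tools. If $f\in\calS$ has maximal rank, then $(\Ker f,\im f)$ is a block. For a Koszul space, this block realizes Pascal's rule, which suggests an induction. The obstacle is that, for a general semistable space, its upper and lower spaces need not be semistable.

In Section \ref{semistable}, we show that this block can be replaced with one that has semistable upper and lower spaces, and whose format lies in a prescribed triangle. This leads us to prove a bound for all convex combinations of Koszul formats at once. Those combinations are studied in Section \ref{koszul}, and the induction is carried out in Section \ref{lower}. Section \ref{equality} treats the equality cases. Section \ref{small}, which only uses Lemma \ref{generic}, contains the proof of Theorem \ref{codimension}.

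\section{Preliminary results from matrix theory}\label{prelim}

\subsection{Three lemmas on the upper-rank}

In this paragraph, $\calS$ is a space of matrices with upper-rank $r$, and $\#\K>r$. The three lemmas are found in \cite[Section 2]{LLD1}; the second one is due to Flanders \cite{Flanders} and Atkinson \cite{Atkinson}.

\begin{lemma}[Generic rank lemma]\label{generic}
If $(A_1,\dots,A_s)$ is a basis of $\calS$, then $\sum_i\mathbf{x}_iA_i$ has rank $r$ over $\K(\mathbf{x}_1,\dots,\mathbf{x}_s)$.
\end{lemma}

\begin{lemma}[Flanders--Atkinson lemma]\label{FA}
Assume that $\calS$ contains $\left[\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right]$. Then every matrix $\left[\begin{smallmatrix}A&C\\B&D\end{smallmatrix}\right]$ of $\calS$, split in the same way, satisfies $D=0$ and $BA^kC=0$ for all $k\geq0$. In particular, $(\Ker f,\im f)$ is a block for every $f\in\calS$ of rank $r$.
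\end{lemma}

\begin{lemma}[Decomposition lemma]\label{decomposition}
For every block, $r\geq\urk\calS'+\urk\calS''$.
\end{lemma}

\begin{proof}
Otherwise, choose $i\leq\urk\calS'$ and $j\leq\urk\calS''$ with $i+j=r+1$. Take $f\in\calS$ with a non-zero minor of order $i$ in its upper part, and $g\in\calS$ with a non-zero minor of order $j$ in its lower part. Some minor of order $r+1$ of $sf+tg$ is then a product of two non-zero forms in $(s,t)$. As $r+1\leq\#\K$, it cannot vanish everywhere on $\K^2$, a contradiction.
\end{proof}

\subsection{The Atkinson--Lloyd bound}

The following is Lemma 6 of \cite{AL} for semi-primitive spaces of corank one. It is the dual form of \cite[Theorem 1.1]{LLD2}.

\begin{theo}[Atkinson, Lloyd]\label{ALbound}
Let $\calS\subset\calL(U,V)$ be reduced, with $\#\K\geq\dim U\geq2$. Assume that no operator of $\calS$ is injective, but that for each hyperplane $H$ of $U$ some operator of $\calS$ is injective on $H$. Then $\dim V\leq\binom{\dim U}{2}$.
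\end{theo}

\section{Semistable operator spaces}\label{semistable}

\subsection{Two observations on formats}

The first lemma is standard in the theory of the noncommutative rank.

\begin{lemma}\label{square}
If $\ncrk\calS\geq n\geq1$ then, in suitable bases, the upper-left $n\times n$ submatrices of the elements of $\calS$ form a semistable space.
\end{lemma}

\begin{proof}
By transposition and induction, it suffices to show that if $\dim U>n$, then the restriction of $\calS$ to some hyperplane $H$ of $U$ has noncommutative rank at least $n$.

We have $\ncrk\calS=\dim U-\delta$, where $\delta$ is the maximum of $\dim X-\dim\calS X$. If $\delta=0$, any hyperplane works. Assume that $\delta>0$. The function $X\mapsto\dim X-\dim\calS X$ is supermodular, so its maximizers are closed under intersection. The least maximizer $X_0$ is non-zero. If $H$ does not contain $X_0$, the maximum over the subspaces of $H$ is at most $\delta-1$, and $H$ works.
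\end{proof}

\begin{lemma}\label{region}
Let $\calS$ be semistable of format $(a,b)$, with $\urk\calS<\min(a,b)$ and $\#\K>\urk\calS$. Then $b\leq\binom a2$ and $a\leq\binom b2$. In particular, $a\geq3$ and $b\geq3$.
\end{lemma}

\begin{proof}
Let $X$ be minimal among the subspaces of $U$ on which no operator of $\calS$ is injective, and set $x:=\dim X$. If $x=1$ then $\calS X=0$, contradicting semistability. Thus $x\geq2$.

By minimality, the space induced in $\calL(X,\calS X)$ is reduced and satisfies the assumptions of Theorem \ref{ALbound}; note that $\#\K>\urk\calS\geq x-1$. Hence $bx\leq a\dim\calS X\leq a\binom x2$, and $b\leq a(x-1)/2\leq\binom a2$. The other inequality follows by transposition.
\end{proof}

\subsection{The triangle lemma}

Let $\calS$ be semistable of format $z=(a,b)$, with $a,b>0$. The \textbf{excess} of a point $y\in\mathbb{R}^2$ is
$$e(y):=\det(z,y).$$
Semistability means that the format of every block has non-negative excess. The next argument is akin to the classical use of maximal subbundles of vector bundles on curves.

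\begin{lemma}[Triangle lemma]\label{triangle}
Let $\Delta\subset\mathbb{R}^2$ be a convex set that contains $0$ and $z$. Consider a block that has the least excess among the proper blocks whose format lies in $\Delta$. Then its upper and lower spaces are semistable.
\end{lemma}

\begin{proof}
Denote its format by $z'$. The blocks of the upper space are the blocks of $\calS$ that it contains, and those of the lower space correspond to the blocks of $\calS$ that contain it. If $e(z')=0$, then $z'$ and $z-z'$ are proportional to $z$ and the result is immediate. Assume that $e(z')>0$. Inequalities between vectors are understood coordinatewise.

Suppose that the upper space is not semistable. Then $\calS$ has a block of format $y\leq z'$ with $\det(z',y)<0$. Write $y=\alpha z+\beta z'$. We have $\det(z',y)=-\alpha e(z')$ and $e(y)=\beta e(z')$, so $\alpha>0$ and $\beta\geq0$. Moreover, $(\alpha+\beta)z'\leq y\leq z'$, so $\alpha+\beta\leq1$. Thus $y\in\Delta$, the block is proper, and $e(y)<e(z')$. This contradicts minimality.

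Suppose that the lower space is not semistable. Then $\calS$ has a block of format $y\geq z'$ with $\det(z-z',y-z')<0$, that is $\det(z-z',z-y)>0$. Write $z-y=\alpha z+\beta(z-z')$. The last determinant equals $\alpha e(z')$, and $e(y)=\beta e(z')$, so $\alpha>0$ and $\beta\geq0$. From $(\alpha+\beta)(z-z')\leq z-y\leq z-z'$, we get $\alpha+\beta\leq1$. Hence $y=(1-\alpha-\beta)z+\beta z'$ lies in $\Delta$, the block is proper, and $e(y)<e(z')$. This is again a contradiction.
\end{proof}

\section{Operator spaces of the Koszul kind}\label{koszul}

\subsection{Basic properties}

The pairing into $\Lambda^NE$ shows that the transpose of $\calK_{N,p}$ is equivalent to $\calK_{N,N-1-p}$. The next result is known (see \cite{DM} for the square case); we include a proof that works over every field.

\begin{prop}\label{koszulbasic}
The space $\calK_{N,p}$ is semistable, and its non-zero operators have rank $\binom{N-1}{p}$.
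\end{prop}

\begin{proof}
The rank is read in a basis of $E$ that contains the given vector. For semistability, fix a basis $(e_i)$ of $E$ and order the monomials $e_I$ by $\sum_{i\in I}2^i$. Let $X\subset\Lambda^pE$. If $e_I$ is the leading monomial of an element of $X$ and $j\notin I$, then $e_{I\cup\{j\}}$ is the leading monomial of an element of $E\wedge X$. There are $(N-p)\dim X$ such pairs $(I,j)$, and each $(p+1)$-set arises from at most $p+1$ of them. Hence $\dim(E\wedge X)\geq\frac{N-p}{p+1}\dim X$, as required.
\end{proof}

Let $E$ have dimension $m$, and let $R$ be the ring of polynomials in the coordinates of a generic vector $\mathbf{e}$ of $E$. Set $K^j:=R\otimes\Lambda^jE$ and $d:=\mathbf{e}\wedge-$. Recall that the Koszul complex $(K^\bullet,d)$ is exact at $K^j$ for $j<m$, and that its $R$-dual is exact at the dual of $K^j$ for $j>0$.

\begin{lemma}\label{homotopy}
Let $1\leq j\leq m$, and let $A$ be an endomorphism of $K^j$ whose entries are linear forms. If $dAd=0$, then $A=d\sigma+\tau d$ for some constant maps $\sigma:K^j\to K^{j-1}$ and $\tau:K^{j+1}\to K^j$.
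\end{lemma}

\begin{proof}
We use downward induction on $j$. If $j=m$, then $A$ is a single linear form and the entries of $d:K^{m-1}\to K^m$ are the variables up to sign, so $A=d\sigma$.

Let $j<m$. As $(dA)d=0$, the exactness of the dual complex gives $dA=A'd$ for an endomorphism $A'$ of $K^{j+1}$ with linear entries. Then $dA'd=0$, so $A'=d\sigma'+\tau'd$ by induction. It follows that $d(A-\sigma'd)=0$. By exactness, $A-\sigma'd=d\sigma$ for a constant map $\sigma$.
\end{proof}

\subsection{Koszul triples}

\begin{Def}
The \textbf{Koszul triples} are the points $0$, $(1,0,0)$ and $(0,1,0)$ of $\mathbb{R}^3$, together with the points
$$k_{N,p}:=\left(\binom Np,\binom N{p+1},\binom{N-1}p\right)\qquad(N\geq2,\ 0\leq p\leq N-1).$$
The triples $P:=k_{2,0}=(1,2,1)$ and $P^T:=k_{2,1}=(2,1,1)$ are called \textbf{exceptional}.
\end{Def}

This set is invariant under the exchange of the first two coordinates. It does not contain $(1,1,1)$, and Theorem \ref{convex} would be false if it did.

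Every non-exceptional Koszul triple $k=(a,b,r)$ splits as a sum of two Koszul triples:
\begin{equation}\label{pascal}
k=k^++k^-,\qquad k^+=(a-r,\,r,\,*),\qquad k^-=(r,\,b-r,\,*).
\end{equation}
Indeed, for $N\geq3$, Pascal's rule gives $k_{N,p}=k_{N-1,p-1}+k_{N-1,p}$, with the conventions $k_{N-1,-1}:=(0,1,0)$ and $k_{N-1,N-1}:=(1,0,0)$. Each of the triples $0$, $(1,0,0)$ and $(0,1,0)$ splits as itself plus $0$, in the appropriate order.

The two exceptional triples have no such splitting. The rest of this section shows that they can be avoided.

\subsection{The exchange lemma}

For $m\geq2$, set $Q_m:=k_{m,1}=\bigl(m,\binom m2,m-1\bigr)$, so that $Q_2=P^T$, and define
$$L_m(x,y):=x-\frac{m(x-1)-(y-2)}{\binom m2+2}.$$

\begin{lemma}\label{planes}
Let $m\geq2$. Every Koszul triple $(a,b,r)$ satisfies $r\leq L_m(a,b)$. Equality holds for $P$, $Q_m$ and $Q_{m+1}$. If $m\geq 3$, the inequality is strict for the triple $0$.
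\end{lemma}

\begin{proof}
Set $\kappa:=\binom m2+2$. We must examine the sign of
$$D:=\kappa(a-r)-m(a-1)+b-2.$$
For $0$, $(1,0,0)$ and $(0,1,0)$, it equals $m-2$, $\kappa-2$ and $m-1$ respectively. For $k_{N,0}$, it equals $N-2$. For $k_{N,1}$, it equals $\frac12(N-m)(N-m-1)$.

Consider $k_{N,p}$ with $p\geq2$, and set $h:=a-r=\binom{N-1}{p-1}$ and $\mu:=N/p>1$. Then $a=h\mu$ and $b=\frac p{p+1}h\mu(\mu-1)$, so
$$D=hG+m-2,\qquad\text{where}\quad G:=\kappa-m\mu+\frac p{p+1}\,\mu(\mu-1).$$
If $p\geq3$, then
$$G\geq\kappa-m\mu+\tfrac34\mu(\mu-1)\geq\kappa-\tfrac13\bigl(m+\tfrac34\bigr)^2=\tfrac16(m-3)^2+\tfrac5{16}>0.$$
If $p=2$, then $6G$ is an integer and
$$6G=\bigl(N-1-\tfrac32m\bigr)^2+\tfrac34(m-4)^2-1.$$
Thus $G\geq0$ unless $m=4$ and $N=7$. In that last case $h=6$ and $D=1$.
\end{proof}

\begin{lemma}[Exchange lemma]\label{exchange}
Let $a,b\geq3$ be integers with $b\leq\binom a2$ and $a\leq\binom b2$. Suppose that $(a,b,\rho)$ is written as a convex combination of Koszul triples. Then, for some $\rho^*\geq\rho$, the point $(a,b,\rho^*)$ is a convex combination of non-exceptional Koszul triples.

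If $0$ has a positive coefficient in the first combination, one can require either that $\rho^*>\rho$ or that $0$ have a positive coefficient in the second.
\end{lemma}

\begin{proof}
A bar denotes the projection onto the first two coordinates, and $z:=(a,b)$. We first explain how to remove $P$. Write the combination as $\theta P+(1-\theta)W$, where $W$ is a convex combination of the other triples. We may assume that $\theta>0$, and $\theta<1$ since $z\neq\overline P$.

Let $\Gamma$ be the polygonal line through the points $\bigl(m,\binom m2\bigr)$, $m\geq1$. The point $\overline P=(1,2)$ lies strictly above $\Gamma$, whereas $z$ lies on or below it. Hence the segment $[\overline P,z]$ meets $\Gamma$ at a point
$$z_0=(1-t)\overline P+t\overline W,\qquad 0<t\leq1-\theta.$$
The ordinate of $z_0$ is at least $2$, so $z_0\in[\overline{Q}_m,\overline{Q}_{m+1})$ for some $m\geq2$. Let $Q$ be the point of $[Q_m,Q_{m+1}]$ above $z_0$. Its height is $L_m(z_0)$, which by Lemma \ref{planes} is at least that of $(1-t)P+tW$.

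Set $\lambda:=\theta/(1-t)\in(0,1]$. Then
$$\theta P+(1-\theta)W=\lambda\bigl((1-t)P+tW\bigr)+(1-\lambda)W.$$
Therefore $\lambda Q+(1-\lambda)W$ lies above $z$, has height at least $\rho$, and does not involve $P$.

Assume that $0$ occurs in $W$. If $m\geq3$, the height has strictly increased, by the last statement of Lemma \ref{planes}. If $m=2$, then $z_0\neq z$ because $a\geq3$; hence $\lambda<1$ and $0$ still occurs.

Finally, if $a\leq b$, the segment $[\overline P,z]$ has slope $\frac{b-2}{a-1}\geq\frac12$. It then lies strictly above $\Gamma$ over $[1,3)$, so $m\geq3$, and the operation does not introduce $P^T$. By symmetry we may assume that $a\leq b$. We first remove $P^T$ by the symmetric operation, and then remove $P$.
\end{proof}

\section{The lower bound for semistable spaces}\label{lower}

\begin{theo}\label{convex}
Let $\calS$ be a semistable operator space of format $(a,b)$ and upper-rank $r$, with $\#\K>r$. If $(a,b,\rho)$ is a convex combination of Koszul triples, then $r\geq\rho$. The inequality is strict if $\rho>0$ and the triple $0$ has a positive coefficient.
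\end{theo}

\begin{proof}
We use induction on $a+b$.

\medskip\noindent\textbf{Case 1: $r=\min(a,b)$.}
By symmetry, assume that $r=a$. In every Koszul triple, the third coordinate is at most the first, so $\rho\leq a=r$. If $\rho=a$, the combination only involves $0$, $(0,1,0)$ and triples $(1,N,1)$. If in addition $0$ has a positive coefficient, then $a<1$, and so $\rho=a=0$.

\medskip\noindent\textbf{Case 2: $r<\min(a,b)$.}
By Lemmas \ref{region} and \ref{exchange}, it suffices to treat a combination
$$w=(a,b,\rho)=\sum_k\theta_k\,k$$
that involves no exceptional triple. We may also assume that $r\leq\rho$, since otherwise there is nothing to prove.

Using \eqref{pascal}, set $w^\pm:=\sum_k\theta_k\,k^\pm$. These are convex combinations of Koszul triples with sum $w$, and the first two coordinates of $w^+$ form the point $z^+:=(a-\rho,\rho)$. Let $\Delta$ be the convex hull of $0$, $z:=(a,b)$ and $z^+$.

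By Lemma \ref{FA}, $\calS$ has a block of format $(a-r,r)$, and this block is proper. Semistability gives $r\geq\frac{ab}{a+b}$. Hence $(a-r,r)$ lies on the segment from $\frac a{a+b}\,z$ to $z^+$, and so it belongs to $\Delta$.

Lemma \ref{triangle} now yields a proper block whose upper and lower spaces $\calS'$ and $\calS''$ are semistable, and whose format is
$$\alpha z+\beta z^+,\qquad\text{with }\alpha\geq0,\ \beta\geq0,\ \alpha+\beta\leq1.$$
Set
\begin{equation}\label{pieces}
\begin{aligned}
w'&:=\alpha\,w+\beta\,w^++(1-\alpha-\beta)\cdot0,\\
w''&:=(1-\alpha-\beta)\,w+\beta\,w^-+\alpha\cdot0.
\end{aligned}
\end{equation}
These are convex combinations of Koszul triples, and $w'+w''=w$. Their first two coordinates are the formats of $\calS'$ and $\calS''$. Denote their third coordinates by $\rho'$ and $\rho''$. The decomposition lemma and the induction hypothesis give
$$r\geq\urk\calS'+\urk\calS''\geq\rho'+\rho''=\rho.$$

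Assume finally that $\rho>0$ and $\theta_0>0$. As $0^+=0^-=0$, the triple $0$ has a positive coefficient in both $w'$ and $w''$. One of $\rho'$ and $\rho''$ is positive, so the induction hypothesis makes the inequality strict.
\end{proof}

\section{Classification theorems}\label{equality}

\subsection{Proof of Theorem \ref{classification}}

Apply Theorem \ref{convex} to $\theta\,k_{N,p}+(1-\theta)\cdot0$. This gives the inequality, and shows that it is strict when $\theta<1$. By Proposition \ref{koszulbasic}, the space $\calK_{N,p}$ attains the bound.

It remains to consider a semistable space $\calS\subset\calL(U,V)$ whose format and upper-rank form the triple $(a,b,r)=k_{N,p}$. Semistability implies that $\calS U=V$. If $p=0$, then $\dim U=1$, so $\calS=\calL(U,V)$, which is equivalent to $\calK_{N,0}$. The case $p=N-1$ follows by transposition. We now assume that $1\leq p\leq N-2$, so that $r\geq2$, and we use induction on $N$. Fix $f\in\calS$ of rank $r$.

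\medskip\noindent\textbf{Step 1. The upper space of $(\Ker f,\im f)$ is equivalent to $\calK_{N-1,p-1}$.}

Follow Case 2 of the proof of Theorem \ref{convex} with $w=k_{N,p}$, $w^+=k_{N-1,p-1}$ and $w^-=k_{N-1,p}$. These three triples have positive third coordinates. The block $(\Ker f,\im f)$ has format $z^+$.

Take a proper block of least excess with format in $\Delta$, say $\alpha z+\beta z^+$. If $\beta<1$, then $0$ has a positive coefficient in one of the two combinations \eqref{pieces}. Both have a positive third coordinate, because the block is proper. Theorem \ref{convex} then gives $r>\rho'+\rho''=r$, which is absurd. Hence $\beta=1$.

Thus $(\Ker f,\im f)$ itself has the least excess, and by Lemma \ref{triangle} its upper and lower spaces are semistable. By Theorem \ref{convex}, their upper-ranks are at least $\binom{N-2}{p-1}$ and $\binom{N-2}{p}$. These numbers add up to $r$, so both bounds are attained. The induction hypothesis proves the claim.

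\medskip
Let $E$ have dimension $N-1$. We identify $\Ker f$ with $\Lambda^{p-1}E$ and $\im f$ with $\Lambda^pE$, and we use $f$ to identify a complement of $\Ker f$ with $\Lambda^pE$. Let $V_1$ be a complement of $\im f$. Every $M\in\calS$ then splits as
$$M=\begin{bmatrix}A(M)&C(M)\\B(M)&0\end{bmatrix},\qquad C(M)=c(M)\wedge-,$$
for a linear surjection $c:\calS\to E$. Moreover, $A(f)$ is the identity, $B(f)=0$ and $c(f)=0$. Lemma \ref{FA} gives
\begin{equation}\label{identities}
B(M)C(M)=0\quad\text{and}\quad B(M)A(M)C(M)=0.
\end{equation}
Since $\#\K\geq3$, these are identities of polynomials in $M$.

\medskip\noindent\textbf{Step 2. One can identify $V_1$ with $\Lambda^{p+1}E$ so that $B(M)=c(M)\wedge-$.}

Polarizing the first identity gives $B(M)C(M')+B(M')C(M)=0$. If $c(M)=0$, then $B(M)$ vanishes on $E\wedge\Lambda^{p-1}E=\Lambda^pE$. Hence $B(M)$ only depends on $c(M)$, and $B$ defines a linear map $E\otimes\Lambda^pE\to V_1$.

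This map vanishes on all the tensors $e\otimes(e\wedge u)$, so it factors through a map $\Lambda^{p+1}E\to V_1$. The latter is onto because $\calS U=V$. It is bijective because $\dim V_1=b-r=\binom{N-1}{p+1}$.

\medskip\noindent\textbf{Step 3. Reduction of $A$.}

Choose a linear section $e\mapsto M_e$ of $c$. Apply the second identity in \eqref{identities} to $M_0+M_e$ with $M_0\in\Ker c$, and separate the degrees in $M_0$. For all $e\in E$ and $u\in\Lambda^{p-1}E$, we obtain
$$e\wedge A(M_0)(e\wedge u)=0\quad\text{and}\quad e\wedge A(M_e)(e\wedge u)=0.$$

The first relation shows that $A(M_0)$ stabilizes every subspace $e\wedge\Lambda^{p-1}E$. By intersecting such subspaces, we see that every non-zero decomposable $p$-vector is an eigenvector of $A(M_0)$. Two basis monomials that differ in one index have a decomposable sum, so they have the same eigenvalue. Hence $A(M_0)$ is scalar, and $\Ker c=\K f$.

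By Lemma \ref{homotopy}, the second relation yields constant maps $\sigma$ and $\tau$ such that $A(M_e)=C(M_e)\sigma+\tau B(M_e)$. We remove these two terms by column and row operations, which change neither $B$, nor $C$, nor $f$. Then $\calS$ consists of the operators
$$\begin{bmatrix}x\,\mathrm{id}&e\wedge-\\e\wedge-&0\end{bmatrix},\qquad(x,e)\in\K\times E.$$
Up to the sign of the second block column, this is the matrix of the exterior product by $xe_0+e$ on $\Lambda^p(\K e_0\oplus E)$. Thus $\calS$ is equivalent to $\calK_{N,p}$. \qed

\subsection{Proof of Theorem \ref{main}}

Set $n_p:=\binom{2p+1}{p}$ and $r_p:=\binom{2p}{p}$, so that $k_{2p+1,p}=(n_p,n_p,r_p)$ and $n_p/r_p=\frac{2p+1}{p+1}$. By Proposition \ref{koszulbasic}, equality holds for $\calK_{2p+1,p}$.

Let $n:=\min(\ncrk\calS,n_p)$. Lemma \ref{square} yields a semistable space of $n\times n$ submatrices, whose upper-rank is at most $r$. If $\ncrk\calS<n_p$, Theorem \ref{classification} gives $r>n\,r_p/n_p$, which is the desired inequality in strict form.

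Assume now that $n=n_p$. As $r\leq r_p$, Theorem \ref{classification} shows that $r=r_p$ and that the space of submatrices is equivalent to $\calK_{2p+1,p}$. We may therefore write
$$M=\begin{bmatrix}c(M)\wedge-&C(M)\\B(M)&D(M)\end{bmatrix}\qquad(M\in\calS),$$
where $c:\calS\to E$ is onto and $\dim E=2p+1$.

Let $\gamma(M)\in\Lambda^{p+1}E$ be a column of $C(M)$. If $c(M)\neq0$, the upper-left submatrix already has rank $r$, so $\gamma(M)$ lies in its range. Hence $c(M)\wedge\gamma(M)=0$ for all $M$. By polarizing, we see that $c(M)=0$ implies $E\wedge\gamma(M)=0$, and so $\gamma(M)=0$ since $p+1<\dim E$. Thus $\gamma(M)$ is a linear function of $c(M)$. The exactness of the Koszul complex gives a constant $u\in\Lambda^pE$ with $\gamma(M)=c(M)\wedge u$.

Column operations therefore reduce us to the case $C=0$. By transposition, row operations then reduce us to the case $B=0$. Finally, $D=0$ by the decomposition lemma. Hence the reduced space of $\calS$ is equivalent to $\calK_{2p+1,p}$, and $\ncrk\calS=n_p$. \qed

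\subsection{Proof of Corollary \ref{asymptotic}}

The value of $\nu(r_p)$ is given by Theorem \ref{main}. Note that $\log_2r_p\sim2p$. Taking the least $p$ with $r\leq r_p$, we get
$$\nu(r)\leq2r-\frac r{p+1}=2r-(2+o(1))\,\frac r{\log_2r}.$$

For the lower bound, take the greatest $q$ with $r_q\leq r/(\log_2r)^2$, so that $2q\sim\log_2r$. Consider the space of all block-diagonal matrices with $\lfloor r/r_q\rfloor$ diagonal cells in $\calK_{2q+1,q}$. Its upper-rank is at most $r$. It is semistable, as one sees by projecting a subspace of the source onto each summand. Hence
$$\nu(r)\geq(r-r_q)\Bigl(2-\frac1{q+1}\Bigr)=2r-(2+o(1))\,\frac r{\log_2r}.$$
This proves the corollary. \qed

\section{On compression subspaces of small codimension}\label{small}

Here we prove Theorem \ref{codimension}. The idea is to use the tangent space to the variety swept out by the kernels of the operators. Tangent spaces are used in a related way in \cite{AKZ,CM} to compare the slice rank and the geometric rank of a tensor, up to a constant factor. The point here is that nothing is lost on the rank.

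\subsection{The construction}

Let $\calS\subset\calL(U,V)$ have basis $(A_1,\dots,A_s)$, and set $k:=\dim U-r$. If $k=0$, we take $\calT=\calS$. Assume that $k>0$.

By Lemma \ref{generic}, the kernel of $\mathbf{A}:=\sum_i\mathbf{x}_iA_i$ has a basis $(u_1,\dots,u_k)$ over $\K(\mathbf{x}_1,\dots,\mathbf{x}_s)$. Adjoin new indeterminates $\mathbf{y}_1,\dots,\mathbf{y}_k$, denote by $\LL$ the resulting field, and extend scalars to $\LL$. Set
$$u:=\sum_j\mathbf{y}_ju_j,\qquad Y:=\calS_\LL\,u,\qquad\calT_0:=\{B\in\calS_\LL\mid Bu=0\}.$$
Then $\calT_0$ contains $\mathbf{A}$, and its codimension is $\ell:=\dim Y$.

Let $X$ be the $\LL$-span of the partial derivatives of $u$ with respect to all the indeterminates. It contains $\Ker\mathbf{A}$, because $\partial u/\partial\mathbf{y}_j=u_j$. Differentiating $\mathbf{A}u=0$ gives
$$\mathbf{A}\,\frac{\partial u}{\partial\mathbf{x}_i}=-A_iu.$$
Hence $\mathbf{A}X=Y$. It follows that $\ell\leq r$ and $\dim X=\ell+k$.

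Let $B\in\calT_0$, and let $\partial$ be one of the partial derivations. Since $\calS$ is defined over $\K$, we have $\partial B\in\calS_\LL$. Therefore $B\,\partial u=-(\partial B)u\in Y$. Thus $(X,Y)$ is a block of $\calT_0$, and
$$\codim X+\dim Y=\dim U-k=r.$$

It remains to descend to $\K$. Given a field $F$, an element $t_0\in F$ and a subspace $Z$ of $F(t)^n$, consider the values at $t_0$ of the vectors of $Z$ that have no pole there. They form a subspace of $F^n$ with the same dimension as $Z$. Applied to $\calT_0$, $X$ and $Y$, this operation preserves the inclusion $\calT_0X\subset Y$.

We specialize the indeterminates one at a time in this way, sending the $\mathbf{y}_j$ to $0$ and the $\mathbf{x}_i$ to the coordinates of the prescribed operator. We obtain a subspace $\calT$ of $\calS$ that contains this operator, has codimension $\ell\leq r$, and satisfies $\ncrk\calT\leq r$.

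\subsection{Optimality}

Let $r=2m$ with $m\geq3$, and let $\calS$ be the space of all alternating matrices of order $2m+1$. It has upper-rank $r$.

If $\calT\subset\calS$ satisfies $\ncrk\calT\leq r$, then the forms in $\calT$ all vanish on a product $X\times Z$ of subspaces with $\dim X+\dim Z=2m+2$. We may assume that $x:=\dim X\leq\dim Z$, so that $1\leq x\leq m+1$. Then
$$\codim\calT\geq\dim(X\wedge Z)=x(2m+2-x)-\binom{\dim(X\cap Z)+1}{2}.$$
This is at least $x(2m+2-x)-\binom{x+1}2$, a concave function of $x$ whose values at $1$ and $m+1$ are $2m$ and $\binom{m+1}2\geq2m$. Hence $\codim\calT\geq r$, which completes the proof of Theorem \ref{codimension}. \qed

\end{document}
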